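# A short proof that computational equilibria of repeated games can be found in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halpern, Pass and Seeman proved that, if public-key encryption exists, approximate Nash and subgame-perfect equilibria of discounted repeated games with polynomial-time players can be found in polynomial time. We give one short proof of both theorems and of their extensions to graphical games. The players cycle through a list of action profiles. They punish a deviator by sampling secretly from the same list, and they restart at fixed times. The proof uses no minimax strategies, no linear programming and no normal form for deviating machines.

## 1. Known results and what is new

Littman and Stone [4] showed how to find a Nash equilibrium of a two-player repeated game in polynomial time. For three or more players, Borgs et al. [3] showed that the problem is PPAD-hard, even with inverse-polynomial error. It becomes tractable if the players can correlate their punishments (Kontogiannis and Spirakis [5]). Gossner [6] showed that computationally bounded players can create such correlation by cryptography.

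Halpern, Pass and Seeman (HPS) [1, 2] proved that public-key encryption makes the problem polynomial-time solvable when the players are polynomial-time machines with memory. Their results cover:

- approximate Nash equilibrium (Theorem 3.7);
- the stronger notion of approximate subgame-perfect equilibrium (Theorem 4.5);
- both notions for bounded-degree graphical games (Corollaries 3.9 and 4.6).

Numbering and comparisons refer to the arXiv version of [1]. I know of no simpler published proof.

**What is new here is the proof.** It keeps the idea of Gossner and HPS that the punishers use their actions to exchange an encrypted seed. Two changes to the strategy remove most of the analysis.

1. **Punishments have a fixed end instead of a fixed length.** In HPS the deviator controls when play restarts. Their Lemma 4.4 handles this by repeatedly transforming the deviating machine into a "well-behaved" one, while controlling its size and running time. We restart at every multiple of a fixed $L$. Deviating and honest play can then be compared block by block, for an arbitrary efficient machine. The block already in progress carries too little weight to matter, so corrupted memories and leaked keys need no analysis.

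2. **One list serves for both play and punishment.** We use a list of profiles whose uniform distribution is an approximate coarse correlated equilibrium [10]. Played in order, it gives each player $j$ some average payoff $v_j$. Sampled secretly, it holds $j$ to $v_j+\varepsilon$. A greedy construction of this list replaces the correlated-equilibrium program, the minimax programs, the rounding of their solutions, and the ellipsoid-based algorithm that HPS cite for graphical games.

We also use the deviator's payoff directly as a distinguisher. This removes the repeated sampling, Hoeffding's inequality and the multi-instance pseudorandom functions of HPS.

Restarting in blocks is a classical device (see, for example, Radner [15]). Lemmas 1 and 2 below use standard techniques and are proved in full. The only outside result needed is that public-key encryption implies pseudorandom generators, which HPS also use.

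## 2. The model and the theorem

**Games.** Fix integers $a>b$ and $d$, and a polynomial $c=c(n)$. A *game of size $n$* has $c$ players, each with an action set $A_j$ of at most $n$ actions. Payoffs $u_j$ are integers in $[b,a]$. Each $u_j$ depends only on the actions of $j$ and of at most $d$ other players, and is given by a table.

Ordinary games with a constant number of players are the case $d=c-1$. The graphical games of HPS are the case $c=n$, after adding one-action dummy players if necessary.

The game is played in rounds $t=0,1,2,\dots$ with discount factor $1-\delta$, and all actions are observed. A strategy is a probabilistic Turing machine with private memory. In round $t$ it reads the history and chooses an action in time $\mathrm{poly}(n,t)$.

**Subgames.** Suppose play resumes after a history $h$, with the machines in arbitrary memory states. Measure time from an *origin* $o$, where $0\le o\le |h|$. Player $j$'s payoff is

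$$\sum_{t\ge |h|}\delta(1-\delta)^{t-o}\;\mathbb E[\text{payoff of } j \text{ in round } t].$$

An *efficient deviation* is a non-uniform probabilistic machine of description size $\mathrm{poly}(n)$ that takes time $\mathrm{poly}(n,t-o)$ in round $t$.

The origin lets us cover both usual conventions at once (compare [16]). With $o=|h|$, the subgame is a game in its own right. With $o=0$, time runs from the start of the whole game, as in the proof of Theorem 4.5 of HPS.

A sequence of machine profiles, one for each $n$, is a *computational subgame-perfect $\eta$-equilibrium* if the following holds. For every sequence of players, histories, origins and memory states, and every efficient deviation, the deviator gains at most $\eta(n)$ for all large $n$. Taking the empty history and blank memories gives a *computational $\eta$-Nash equilibrium*.

**Cryptography.** Write $X\approx Y$ if, for every polynomial $S$, the best advantage of a circuit of size $S(n)$ in distinguishing $X_n$ from $Y_n$ is negligible, that is, $n^{-\omega(1)}$.

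As in HPS, we assume a public-key encryption scheme with error-free decryption that is secure against non-uniform attackers. Thus, for a random public key $pk$ with security parameter $n$, and every sequence of messages $s\in\{0,1\}^n$,

$$(pk,\mathrm{Enc}_{pk}(s))\approx(pk,\mathrm{Enc}_{pk}(0^n)).$$

This assumption implies one-way functions [7], and hence pseudorandom generators ([8]; see also [9, Chapter 3]). Precisely, for every efficiently computable, polynomially bounded $\ell$, there is a polynomial-time map $\Gamma:\{0,1\}^n\to\{0,1\}^{\ell(n)}$ with $\Gamma(s)\approx U$, where $s$ and $U$ are uniform.

> **Theorem.** Assume public-key encryption as above. For all $a,b,c,d$ and every positive polynomial $q$, there are a polynomial $f$ and a deterministic polynomial-time algorithm $F$ with the following property. For every sequence of games $G_n$ of size $n$, and every inverse polynomial $\delta\le 1/f$, the profiles $F(G_n)$ form a computational subgame-perfect $1/q$-equilibrium of the repeated games. In particular, they form a computational $1/q$-Nash equilibrium.

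This statement contains all four results of HPS listed in Section 1.

## 3. Proof

Rescale the payoffs to $[0,1]$ by $u\mapsto(u-b)/(a-b)$, and put

$$\varepsilon=\frac1{6(a-b)\,q(n)}.$$

We may assume $q\ge1$. It suffices to bound the rescaled gain from any efficient deviation by $6\varepsilon$.

Pad public keys and ciphertexts to fixed lengths, so that one of each takes $z(n)$ bits in total, where $z$ is a polynomial. Define:

- $m=c\,z(n)$, the time allowed for exchanging a seed;
- $K$, the least power of two with $K\ge cn/\varepsilon^2$, which is the length of the list;
- $L$, the least multiple of $K$ with $L\ge (K+m)/\varepsilon$, which is the length of a block;
- $f=4cn/\varepsilon^4+m/\varepsilon^2$, a polynomial in $n$.

Since $L\le(2K+m)/\varepsilon\le\varepsilon f$, every $\delta\le1/f$ satisfies

$$K+m\le\varepsilon L\qquad\text{and}\qquad \delta L\le\varepsilon. \tag{1}$$

### 3.1 The list

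**Lemma 1.** *One can compute in polynomial time action profiles $x^1,\dots,x^K$ such that, with $v_j=\frac1K\sum_r u_j(x^r)$,*

$$\frac1K\sum_{r=1}^K u_j(y,x^r_{-j})\le v_j+\varepsilon\qquad\text{for all } j \text{ and all } y\in A_j. \tag{2}$$

The construction is regret matching [11] in its truncated form [12]. It uses the product-distribution argument of Hart and Schmeidler [13], derandomized as by Jiang and Leyton-Brown [14].

*Proof.* For a profile $x$, let $g(x)$ be the vector with coordinates

$$g_{j,y}(x)=u_j(y,x_{-j})-u_j(x).$$

It satisfies $\|g(x)\|^2\le cn$.

For any vector $R\ge0$ there is a profile $x$ with $\langle R,g(x)\rangle\le0$. To see this, put $\lambda_j=\sum_yR_{j,y}$. Draw the actions $x_j$ independently with $\Pr[x_j=y]=R_{j,y}/\lambda_j$, or uniformly if $\lambda_j=0$. By independence, for each $j$,

$$\sum_yR_{j,y}\,\mathbb E\,u_j(y,x_{-j})=\lambda_j\,\mathbb E\,u_j(x).$$

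Hence $\mathbb E\langle R,g(x)\rangle=0$. To find such an $x$, fix $x_1,x_2,\dots$ in turn, keeping the conditional expectation at most $0$. These expectations can be computed exactly in polynomial time, because each $g_{j,y}$ depends on at most $d+1$ actions.

Now start with $R^0=0$. For $r=1,\dots,K$, choose $x^r$ with $\langle R^{r-1},g(x^r)\rangle\le0$, and set

$$R^r=\max\{R^{r-1}+g(x^r),\,0\}\quad\text{coordinatewise}.$$

The entries of $R^r$ are multiples of $1/(a-b)$ in $[0,K]$, so the whole computation takes polynomial time. We have

$$\|R^r\|^2\le\|R^{r-1}+g(x^r)\|^2\le\|R^{r-1}\|^2+cn.$$

Therefore $\sum_r g_{j,y}(x^r)\le R^K_{j,y}\le\sqrt{cnK}\le\varepsilon K$, which is (2). ∎

### 3.2 The seed

Let $\Gamma$ be a pseudorandom generator with $L\log_2K$ output bits. We read its output as $L$ indices in $\{1,\dots,K\}$. For $s\in\{0,1\}^n$ and independent random keys, define the $m$-bit string

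$$T(s)=\big(pk_i,\ \mathrm{Enc}_{pk_i}(s)\big)_{i=1}^c.$$

**Lemma 2.** *Let $s\in\{0,1\}^n$ and $U\in\{1,\dots,K\}^L$ be uniform and independent of the encryption randomness. For every polynomial $S$ and all large $n$, every circuit $\Phi$ of size at most $S(n)$ that outputs a number in $[0,1]$ satisfies*

$$\mathbb E\,\Phi(T(s),\Gamma(s))\le\mathbb E\,\Phi(T(0^n),U)+\varepsilon.$$

*Proof.* We claim that

$$(T(s),\Gamma(s))\ \approx\ (T(0^n),\Gamma(s))\ \approx\ (T(0^n),U).$$

Suppose a circuit distinguishes the first two distributions with advantage $\alpha$. Replace the $c$ ciphertexts by encryptions of $0^n$, one at a time. Some single replacement is detected with advantage at least $\alpha/c$. By averaging, this remains true after we fix $s$ and all the other keys and ciphertexts to suitable values. Hard-wiring these values and $\Gamma(s)$ gives an attack on the encryption scheme, so $\alpha$ is negligible.

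For the second relation, $T(0^n)$ is independent of $s$ and $U$. Fixing it to a suitable value turns any distinguisher into one for $\Gamma$. This proves the claim.

Finally, $\mathbb E\,\Phi=\int_0^1\Pr[\Phi>\theta]\,d\theta$. If the two expectations differed by more than $\varepsilon$, some test "$\Phi>\theta$" would have advantage more than $\varepsilon$. Since $\varepsilon$ is an inverse polynomial, the claim rules this out for large $n$. ∎

### 3.3 The strategy

Cut time into *blocks* of $L$ rounds, beginning at rounds $0,L,2L,\dots$. At the start of each block, every player erases its memory and disregards all earlier play. Within a block, the players proceed as follows.

1. **Cycle.** Play $x^1,\dots,x^K,x^1,\dots$ until some player $j$ departs from this sequence. If several depart at once, let $j$ be the one with the least index. The *punishers* are the players other than $j$ who have at least two actions.

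2. **Share a seed.** In the next $m$ rounds the punishers broadcast bits on a fixed schedule, using two of their actions as $0$ and $1$. Each punisher $i$ generates a key pair and broadcasts $pk_i$. The first punisher then draws a uniform $s\in\{0,1\}^n$ and broadcasts $\mathrm{Enc}_{pk_i}(s)$ for each punisher $i$. Each punisher decrypts to obtain $s$.

3. **Sample.** Let $\Gamma(s)=(r_1,\dots,r_L)$. For the rest of the block, each player $i\ne j$ plays $x_i^{r_k}$ in the block's $k$-th round. A player with only one action does this without knowing $s$.

The end of the block interrupts whichever step is in progress. Departures during steps 2 and 3 are ignored. A player plays its first action whenever nothing is prescribed for it. It does the same if corrupted memory or messages make its computation fail or exceed its time bound.

The position in the block, the current step and the identity of $j$ are all read from the public history, so no memory state can prevent a restart.

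The algorithm $F$ computes the list of Lemma 1 and outputs these machines. Both $F$ and the machines run in polynomial time, and neither depends on $\delta$.

### 3.4 One block

If everyone follows the strategy from the start of a block, then player $j$'s average payoff in that block is exactly $v_j$, because $K$ divides $L$.

**Lemma 3.** *For every polynomial $S$, the following holds for all large $n$. Suppose that all players except $j$ follow the strategy throughout a block. Suppose that $j$ runs, from any configuration, a machine whose description size and running time during the block are at most $S(n)$. Then $j$'s expected average payoff in the block is at most $v_j+3\varepsilon$.*

*Proof.* It suffices to prove the bound for each fixed value of $j$'s coins. Play is then deterministic up to $j$'s first departure. If there is none, the average payoff is $v_j$. So suppose the first departure occurs in the fixed round $\tau$.

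Let $\Phi(T,\rho)$ simulate the block and output $j$'s average payoff, with the other players broadcasting their parts of $T$ in step 2 and using the indices $\rho$ in step 3. The true expected average payoff is $\mathbb E\,\Phi(T(s),\Gamma(s))$.

To make $\Phi$ a circuit, hard-wire the game, the list, $j$'s machine and coins, and the polynomially many tape cells it can reach. The size of this circuit is bounded by a single polynomial, whatever the player, machine, coins and configuration. By Lemma 2, it remains to show that

$$\mathbb E\,\Phi(T(0^n),U)\le v_j+2\varepsilon.$$

In this experiment $U=(r_1,\dots,r_L)$ is truly random, and there are three kinds of rounds.

- The cycles completed before round $\tau$ pay $v_j$ per round on average.
- The interrupted cycle and step 2 occupy at most $K+m\le\varepsilon L$ rounds, and each pays at most $1$.
- If round $k$ belongs to step 3, then $j$'s action is determined by $T(0^n)$ and $r_1,\dots,r_{k-1}$. It is therefore independent of $r_k$. By (2), its expected payoff is at most $v_j+\varepsilon$.

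Since $v_j\ge0$, the expected total is at most $L(v_j+\varepsilon)+\varepsilon L$. ∎

### 3.5 Summing over blocks

Fix a player $j$, a history $h$, an origin $o$, memory states and an efficient deviation, all depending on $n$. For $t\ge|h|$, let $\Delta_t\le1$ be $j$'s expected payoff in round $t$ with the deviation, minus its expected payoff in that round without it. The gain from deviating is

$$\sum_{t\ge|h|}w_t\Delta_t,\qquad\text{where } w_t=\delta(1-\delta)^{t-o}\ \text{ and }\ \sum_{t\ge|h|} w_t\le1.$$

Call a block *good* if its first round $t$ satisfies $|h|\le t<o+1/(\delta\varepsilon)$. The quantities $1/(\delta\varepsilon)$ and $L$ are polynomially bounded. So a single polynomial $S$ bounds the deviator's size and its running time in every good block.

Apply Lemma 3 to each good block, conditioning on the configuration at its start. For all large $n$, it shows that $\Delta_t$ averages at most $3\varepsilon$ over every good block.

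If $t$ lies in a good block, let $w'_t$ be the smallest weight in that block. Otherwise let $w'_t=0$. Then $w'$ is constant on blocks and $0\le w'_t\le w_t$, so

$$\sum_tw_t\Delta_t\ \le\ \sum_tw'_t\Delta_t+\sum_t(w_t-w'_t)\ \le\ 3\varepsilon+\sum_t(w_t-w'_t).$$

The last sum has three parts, and by (1) each is at most $\varepsilon$.

- The remainder of the block in progress at $h$, if there is one, has total weight at most $\delta L\le\varepsilon$.
- In a good block, $w'_t\ge(1-\delta)^Lw_t\ge(1-\varepsilon)w_t$. So the good blocks together contribute at most $\varepsilon$.
- All remaining rounds have $t-o\ge1/(\delta\varepsilon)$. Their total weight is at most $(1-\delta)^{1/(\delta\varepsilon)}\le e^{-1/\varepsilon}\le\varepsilon$.

The gain is therefore at most $6\varepsilon$, which is $1/q(n)$ in the original units. This proves the theorem. ∎

**Remark.** For fixed $a$ and $b$, the proof gives $f=O(cnq^4+czq^2)$. For $c$-player games, the degree of this polynomial does not grow with $c$. The polynomial in the proofs of HPS is at least $n^c$.
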